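\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\title{$p$-filtrations via greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group with Coxeter number $h$ in characteristic $p$. We give a short proof of Andersen's theorem that all dual Weyl modules for $G$ have $p$-filtrations when $p \geq h(h-2)$. The main step is to divide a highest weight vector by the greatest common divisor of its coordinates. The argument is the same for all highest weights, and it already works for $p \geq \frac12 h(h+1)-2$.
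\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected, semisimple group over an algebraically closed field $k$ of characteristic $p>0$. (As usual in this subject, any other semisimple group is replaced by its simply connected cover.) Fix opposite Borel subgroups $B$ and $B^+$, and let $X$ be the character group of the torus $T = B \cap B^+$. We write $R$ for the root system and take the roots of $B^+$ to be positive. This determines the set $S$ of simple roots, the set $X^+$ of dominant weights and the usual order on $X$. By $h$ we mean the largest Coxeter number of a component of $R$.

The dual Weyl module with highest weight $\lambda \in X^+$ is
$$\nabla(\lambda) = \Ind_B^G \lambda,$$
and its socle is the simple module $L(\lambda)$. We call $\lambda$ and $L(\lambda)$ restricted if $\langle \lambda, \alpha^\vee\rangle < p$ for all $\alpha \in S$, and we write $X_1$ for the set of restricted weights. The Frobenius kernels of $G$ and $B$ are $G_1$ and $B_1$, and $M^{(1)}$ is the Frobenius twist of a module $M$.

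A filtration of a $G$-module is good if its quotients are dual Weyl modules. It is a $p$-filtration if each quotient is isomorphic to some $L(\mu) \otimes \nabla(\nu)^{(1)}$ with $\mu \in X_1$, $\nu \in X^+$. We shall prove

\begin{thm}\label{intro}
Assume that $p \geq \frac12 h(h+1)-2$ or that $h \leq 3$. Then every $\nabla(\lambda)$, $\lambda \in X^+$, has a $p$-filtration. In particular, this holds whenever $p \geq h(h-2)$.
\end{thm}

The last sentence is the main theorem of Andersen's paper \cite{A19}. It follows from the first part because the difference between the two bounds is $\frac12(h-1)(h-4)$.

The idea of the proof is as follows. To find a good filtration of an induced module $\Ind_B^G E$ it is enough to show that certain non-zero maps $\Ind_B^G E \to \nabla(\tau)$ are onto. This is obvious if $\nabla(\tau)$ is simple. We reduce to that case by viewing a highest weight vector as a function $G \to E$ and cancelling the common factor of its coordinates. The weight of what remains is bounded by the \emph{differences} between weights of $E$, however large $\tau$ was. We then apply this to the $B$-modules which govern the $G_1$-socle series of $\nabla(\lambda)$. For them the differences are bounded independently of $\lambda$, and so the socle series refines to a $p$-filtration.

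In \cite{A19} one bounds the composition factors of $\Ind_B^{G_1B}\lambda$ from both sides and chooses a parabolic subgroup $P$ according to the walls near $\lambda$. One then induces first to $G_1P$, using linkage for the components of a Levi subgroup, and next to $G$, using the vanishing of a derived functor. None of these steps is needed here, because the position of $\lambda$ relative to the walls never enters. Where \cite{A19} quotes Kempf's vanishing theorem we quote two other classical facts, (A) and (B) below, both valid in every characteristic. On the other hand, \cite{A19} also gives sharper bounds for particular $\lambda$, which we do not reprove.

Section 2 contains the proof. In Section 3 we note that it applies equally to the higher Frobenius kernels.

The question goes back to Jantzen \cite{J80}, who settled it for weights far from the walls. Parshall and Scott \cite{PS} answered it for $p \geq 2h-2$ assuming Lusztig's character formula. Andersen's bound is the unconditional one recorded in \cite{BNPS3}, and we know of no later improvement or second proof. Bendel, Nakano, Pillen and Sobaje have refined the $G_1B$-method for use in small rank \cite[Section 2.3]{BNPS1}, and they have shown that some restriction on $p$ is necessary \cite{BNPS}. Several of our tools come from earlier work. As in \cite{A19}, the bound on $p$ serves to place a weight in the closure of the bottom alcove. Studying $p$-filtrations by means of $\Hom_{G_1}(Y,-)$, with $Y$ projective for $G_1$, is familiar from \cite{KN}. Examining a $B^+$-eigenfunction along the Bruhat cells of codimension one is the classical way to prove $\nabla(\lambda) \neq 0$, see \cite[II.2.6]{RAG}; for vector bundles compare \cite{Sn}.

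\section{Main result}

\subsection{Conventions and recollections}
Simple modules and dual Weyl modules for a product of groups are outer tensor products of such modules for the factors. Hence it suffices to prove Theorem \ref{intro} for irreducible $R$, and we assume from now on that $R$ is irreducible. Let $W$ be the Weyl group, $\rho$ the sum of the fundamental weights and $\alpha_0^\vee$ the highest coroot. Thus $\alpha_0^\vee$ is a sum of $h-1$ simple coroots. All modules are finite dimensional. We use the following standard facts.

\begin{enumerate}
\item[(A)] The ring $k[G]$ is a unique factorization domain \cite{FI}, \cite{Po}. Its units are constant, since $G$ is generated by copies of the additive group.
\item[(B)] For $\nu, \eps \in X^+$ the multiplication map $\nabla(\nu) \otimes \nabla(\eps) \to \nabla(\nu+\eps)$ is onto \cite{RR}, \cite[II.14.20]{RAG}.
\item[(C)] If $\eps \in X^+$ and $\langle \eps+\rho, \alpha_0^\vee\rangle \leq p$, then $\nabla(\eps)$ is simple \cite[II.5.6]{RAG}.
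\item[(D)] If $M$ has a good filtration, then so has every direct summand of $M$, and so has $M/M'$ for every submodule $M'$ with a good filtration \cite[II.4.16--17]{RAG}.
\item[(E)] The $L(\mu)$ with $\mu \in X_1$ are the distinct simple $G_1$-modules, and $L(\mu+p\nu) \cong L(\mu) \otimes L(\nu)^{(1)}$ for $\nu \in X^+$. A $G$-module which is semisimple for $G_1$ has the form $\bigoplus_{\mu \in X_1} L(\mu) \otimes N_\mu^{(1)}$ for some $G$-modules $N_\mu$ \cite[II.3.15--16]{RAG}.
\item[(F)] The Steinberg module $St = L((p-1)\rho)$ is projective for $G_1$, and a highest weight vector generates it over $B_1$ \cite[II.3.18, II.10.2]{RAG}.
\end{enumerate}

A module on which the Frobenius kernel acts trivially can be untwisted, and we indicate this by the superscript $(-1)$. For every $G$-module $N$ we have
\begin{equation}\label{reciprocity}
\Hom_{G_1}(N, \nabla(\lambda))^{(-1)} \cong \Ind_B^G\bigl(\Hom_{B_1}(N,\lambda)^{(-1)}\bigr).
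\end{equation}
Indeed, by Frobenius reciprocity both sides represent the functor which sends a $G$-module $M$ to $\Hom_B(M^{(1)} \otimes N, \lambda)$.

For a $B$-module $E$ we realize $\Ind_B^G E$ as the space of morphisms $f : G \to E$ with $f(xb) = b^{-1}f(x)$ for $x \in G$, $b \in B$, where $G$ acts by left translation. If $\dot w \in G$ represents $w \in W$, then it is immediate that
\begin{equation}\label{values}
f(\dot w) \in E_{w^{-1}\sigma} \quad \text{when $f$ has weight } \sigma.
\end{equation}
A $B^+$-eigenvector $f$ has $f(1) \neq 0$, because $B^+B$ is dense in $G$. So the weight of a $B^+$-eigenvector in $\Ind_B^G E$ is always a weight of $E$.

\subsection{Narrow $B$-modules}
The following condition is satisfied when the weights of a $B$-module lie close to one another.

\begin{defn}
A $B$-module $E$ is \emph{narrow} if $\nabla(\eps)$ is simple for every $\eps \in X^+$ for which there exists $\tau \in X$ such that
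\begin{equation}\label{narrow}
\tau \text{ and all } \tau - \langle \eps, \alpha^\vee\rangle \alpha, \ \alpha \in S, \text{ are weights of } E.
\end{equation}
\end{defn}

Clearly, submodules of narrow modules are narrow.

\begin{prop}\label{good}
If $E$ is narrow, then $\Ind_B^G E$ has a good filtration.
\end{prop}

\begin{proof}
We use induction on $\dim E$. Let $\tau$ be a maximal weight of $E$. Then there is a surjection of $B$-modules $\pi : E \to \tau$, and it gives an exact sequence
$$0 \to \Ind_B^G(\ker \pi) \to \Ind_B^G E \xrightarrow{\ \pi_*\ } \nabla(\tau).$$
It suffices to show that $\pi_*$ is zero or onto.

Suppose $\pi_* \neq 0$. Its image contains $L(\tau)$, so some $f \in \Ind_B^G E$ of weight $\tau$ has $\pi \circ f \neq 0$. By the observation after \eqref{values}, every maximal weight of $\Ind_B^G E$ is a weight of $E$. Hence $\tau$ is maximal also in $\Ind_B^G E$, and $f$ is a $B^+$-eigenvector.

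Let $d \in k[G]$ be a greatest common divisor of the coordinates of $f$. By (A) it exists and is unique up to a scalar. The span of the coordinates is stable under left translation by $B^+$ and right translation by $B$, and therefore so is the line $kd$. Thus $d$ is a highest weight vector in $\nabla(\nu)$ for some $\nu \in X^+$, and
$$g = f/d \in \Ind_B^G(E \otimes (-\nu))$$
is a $B^+$-eigenvector of weight $\eps = \tau-\nu$. As $0 \neq \pi \circ g \in \nabla(\eps)$, we have $\eps \in X^+$.

The zero set of $g$ is a union of double cosets $B^+ \dot w B$. It contains no hypersurface, since the coordinates of $g$ are coprime. For $\alpha \in S$ the double coset $B^+ \dot s_\alpha B$ has codimension one, so $g(\dot s_\alpha) \neq 0$. By \eqref{values} this shows that $s_\alpha\eps + \nu = \tau - \langle \eps, \alpha^\vee\rangle\alpha$ is a weight of $E$. Since $E$ is narrow, $\nabla(\eps)$ is simple.

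Consequently the non-zero map $\Ind_B^G(E \otimes (-\nu)) \to \nabla(\eps)$, $g' \mapsto \pi \circ g'$, is onto. For $d' \in \nabla(\nu)$ we have $d'g' \in \Ind_B^G E$ and $\pi_*(d'g') = d' \cdot (\pi \circ g')$. By (B) these products span $\nabla(\tau)$.
\end{proof}

We shall apply this to submodules of the modules in the next lemma. This is the only place where the size of $p$ matters.

\begin{lem}\label{estimate}
Assume that $p \geq \frac12 h(h+1)-2$ or that $h \leq 3$. Let $V$ be a restricted simple $G$-module and let $\lambda \in X$. Then $E = \Hom_{B_1}(St \otimes V^*, \lambda)^{(-1)}$ is narrow.
\end{lem}

\begin{proof}
Let $\tau$ and $\eps \in X^+$ satisfy \eqref{narrow}, and put $\xi = p\tau + (p-1)\rho - \lambda$. By (F) an element of $E^{(1)} = \Hom_{B_1}(St, V \otimes \lambda)$ is determined by its value on a highest weight vector. Therefore $\xi$ and all $\xi - p\langle \eps, \alpha^\vee\rangle\alpha$, $\alpha \in S$, are weights of $V$.

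The weights of $V$ lie in the convex hull of the $W$-orbit of a restricted weight. So their values on coroots lie between $-m$ and $m$, where $m = (p-1)(h-1)$. In particular,
$$2p\langle \eps, \alpha^\vee\rangle \leq \langle \xi, \alpha^\vee\rangle + m \quad \text{for all } \alpha \in S.$$
Adding $h-1$ of these inequalities we get
\begin{equation}\label{sum}
2p\langle \eps, \alpha_0^\vee\rangle \leq \langle \xi, \alpha_0^\vee\rangle + (h-1)m \leq hm < ph(h-1).
\end{equation}
Hence $\langle \eps+\rho, \alpha_0^\vee\rangle \leq \frac12 h(h-1) - 1 + (h-1) = \frac12 h(h+1)-2$. If $p$ is at least this number, which is automatic for $h=2$, then $\nabla(\eps)$ is simple by (C).

There remains $h=3$, that is $G = SL_3$ with $S = \{\alpha_1, \alpha_2\}$. The $W$-orbit of $y = \alpha_1^\vee - \alpha_2^\vee$ is $\{y,\ \alpha_1^\vee + 2\alpha_2^\vee,\ -2\alpha_1^\vee - \alpha_2^\vee\}$, so $|\langle \eta, y\rangle| < 3p$ for all weights $\eta$ of $V$. The values on $y$ of the two weights $\xi - p\langle \eps, \alpha_i^\vee\rangle\alpha_i$ differ by $3p\langle \eps, \alpha_0^\vee\rangle$. Thus $\langle \eps, \alpha_0^\vee\rangle \leq 1$, and $\nabla(\eps)$ is $k$, the natural module or its dual. These are simple.
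\end{proof}

\subsection{The socle series}
Since $G_1$ is normal in $G$, the $G_1$-socle series and the $G_1$-radical series of a $G$-module consist of $G$-submodules. Let $\lambda \in X^+$ and let
$$0 = M_0 \subset M_1 \subset \cdots \subset M_r = \nabla(\lambda)$$
be the $G_1$-socle series. By (E) there are $G$-modules $N_{i,\mu}$ with
$$M_i/M_{i-1} \cong \bigoplus_{\mu \in X_1} L(\mu) \otimes N_{i,\mu}^{(1)}.$$
The next result therefore implies Theorem \ref{intro}.

\begin{thm}\label{main}
Assume that $p \geq \frac12 h(h+1)-2$ or that $h \leq 3$. Then every $N_{i,\mu}$ has a good filtration.
\end{thm}

\begin{proof}
Fix $\mu \in X_1$ and set
$$V = L((p-1)\rho-\mu), \qquad Y = St \otimes V^*, \qquad \Phi = \Hom_{G_1}(Y,-)^{(-1)}.$$
By (F) the functor $\Phi$ is exact. A $G_1$-homomorphism $Y \to \nabla(\lambda)$ has image in $M_i$ precisely when it kills $\rad^i_{G_1}Y$. So \eqref{reciprocity} gives
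$$\Phi(M_i) \cong \Ind_B^G\bigl(\Hom_{B_1}(Y/\rad^i_{G_1}Y, \lambda)^{(-1)}\bigr).$$
Here we are inducing a submodule of $\Hom_{B_1}(Y,\lambda)^{(-1)}$, which is narrow by Lemma \ref{estimate}. By Proposition \ref{good} each $\Phi(M_i)$ has a good filtration, and by (D) so has
$$\Phi(M_i)/\Phi(M_{i-1}) \cong \bigoplus_{\eta \in X_1} \Phi(L(\eta)) \otimes N_{i,\eta}.$$

Using (D) once more, it remains to see that $\Phi(L(\mu)) = \Hom_{G_1}(St, V \otimes L(\mu))^{(-1)}$ is the trivial module $k$. By (E) the exact functor $\Hom_{G_1}(St,-)$ kills all simple $G$-modules except the $L((p-1)\rho+p\nu)$ with $\nu \in X^+$. Now $V \otimes L(\mu)$ has highest weight $(p-1)\rho$, with multiplicity one. So its only composition factor of this form is $St$, which occurs once. Hence $\Phi(L(\mu)) \cong k$.
\end{proof}

\begin{example}
For $SL_2$ and $SL_3$ the theorem covers all primes, as was already known, see \cite{J80}. For $SL_5$, $G_2$ and $E_8$ it requires $p \geq 13$, $19$ and $463$, respectively. The corresponding values of $h(h-2)$ are $15$, $24$ and $840$.
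\end{example}

\section{$p^n$-filtrations}

Let $n \geq 1$. Write $G_n$ and $B_n$ for the $n$'th Frobenius kernels, $M^{(n)}$ for the $n$-fold twist of $M$, and $X_n$ for the set of $\mu \in X^+$ with $\langle \mu, \alpha^\vee\rangle < p^n$ for all $\alpha \in S$. A $p^n$-filtration has quotients $L(\mu) \otimes \nabla(\nu)^{(n)}$ with $\mu \in X_n$, $\nu \in X^+$. In \cite[Section 3.1]{A19} such filtrations are obtained by iterating the case $n=1$. Our argument produces them in one step.

\begin{prop}
Assume that $p \geq \frac12 h(h+1)-2$ or that $h \leq 3$. Then for every $\lambda \in X^+$ the $G_n$-socle series of $\nabla(\lambda)$ refines to a $p^n$-filtration.
\end{prop}

\begin{proof}
Replace $G_1$, $B_1$, $X_1$ and $St$ by $G_n$, $B_n$, $X_n$ and $L((p^n-1)\rho)$, and use $n$-fold twists. Then (E) and (F) hold with $p^n$ in place of $p$, by the same references, and \eqref{reciprocity} holds with the same proof. In the computations for Lemma \ref{estimate} the factor $p$ becomes $p^n$. This factor cancels, both in \eqref{sum} and in the case of $SL_3$, so the bounds on $\eps$ are unchanged. The proof of Theorem \ref{main} now applies with $V = L((p^n-1)\rho-\mu)$.
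\end{proof}

\end{document}
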